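\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SSS}{\mathfrak S}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\YY}{\mathcal Y}

\begin{document}

\title{Reduced Pipe Dreams are Noncrossing Families of Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced pipe dreams for a permutation $w$ form a semidistributive lattice $\PD(w)$ under chute moves. We determine its join-irreducible elements and its canonical join complex, answering a question of Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung. The join-irreducible elements are indexed by lattice paths, and $\PD(w)$ is in bijection with the families of these paths that obey a pairwise noncrossing condition independent of $w$. We deduce a recursive formula for joins in terms of Lehmer tableaux and a model of $k$-triangulations that extends noncrossing partitions. We also prove that $\PD(w)$ is trim, or shellable, exactly when $w$ avoids $12543$ and $21543$.
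\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take the Young diagram of $(n,n-1,\ldots,1)$ in English notation. Place an elbow tile in the last box of each row and a cross or a bump tile in every other box. The result is a \emph{pipe dream}. Its pipes travel north and east, and pipe $p$ is the one that enters row $p$ from the west. Listing the pipes in the order in which they leave through the north side gives a permutation $w\in\SSS_n$. Let $\PD(w)$ be the set of pipe dreams for $w$ that are \emph{reduced}, meaning that two pipes cross at most once. These objects are the terms in the monomial expansion of a Schubert polynomial \cite{BB}.

Suppose a rectangle of boxes, with at least two rows and two columns, has crosses everywhere except in its northwest, southwest, and southeast corners. A \emph{chute move} exchanges the tiles in its northeast and southwest corners. Chute moves are the cover relations of a partial order $\leq$ on $\PD(w)$. Rubey \cite{Rubey} conjectured that this poset is a lattice. After a special case due to Ceballos, Padrol, and Sarmiento \cite{CPS}, the conjecture was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung \cite{ADMNT} and, independently, by Billey, McCausland, and Minnerath \cite{BMM}. The first group also proved that $\PD(w)$ is semidistributive, and they asked for its join-irreducible elements and its canonical join complex. The second group asked for a description of joins in terms of tableaux. We give both descriptions.

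Write $p\prec q$ if $p$ appears to the left of $q$ in $w$. Put
\[\Inv(w)=\{(i,j):i<j,\ j\prec i\}\qquad\text{and}\qquad K(i,j)=|\{p:p<i,\ p\prec j\}|.\]

\begin{definition}
A \emph{segment} is a triple $\gamma=(i,j,d)$, where $1\leq i<j\leq n$ and $d\colon\{i,\ldots,j-1\}\to\mathbb Z_{\geq0}$ satisfies $d(h)-d(h-1)\in\{0,1\}$ for $i<h<j$. Such an index $h$ is a \emph{flat} if the difference is $0$ and a \emph{rise} if it is $1$. The pair $(i,j)$ is the pair of \emph{ends} of $\gamma$. Define
\begin{align*}
\Out(\gamma)&=\{(a,b):a<b,\ a\text{ is $i$ or a flat},\ b\text{ is $j$ or a rise}\},\\
\In(\gamma)&=\{(a,b):a<b,\ a\text{ is $i$ or a rise},\ b\text{ is $j$ or a flat}\}.
\end{align*}
For $\gamma'=(i',j',d')$, write $\gamma\to\gamma'$ if some $(a,b)\in\Out(\gamma)\cap\In(\gamma')$ satisfies $d(a)\leq d'(a)$. We call $(a,b)$ a \emph{witness}. A set of segments is \emph{noncrossing} if $\gamma\not\to\gamma'$ for all distinct members $\gamma,\gamma'$. Finally, $\gamma$ is \emph{$w$-admissible} if $\Out(\gamma)\subseteq\Inv(w)$ and
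\[d(i)+|\{h:h\text{ is a rise and }j\prec h\}|<K(i,j).\]
\end{definition}

Each chute move determines a segment. If pipes $i<j$ meet in the southwest corner $B$ of the rectangle, this segment is $(i,j,d)$, where $d(x)$ is the number of pipes with label at most $x$ that pass northwest of $B$, minus the number of rows above $B$. Let $\DD(P)$ be the set of segments of the chute moves that produce $P$. The lattice terminology in our main theorem is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $w\in\SSS_n$, the map $\DD$ is a bijection from $\PD(w)$ to the collection of noncrossing sets of $w$-admissible segments. The join-irreducible elements are the pipe dreams $J(\gamma)=\DD^{-1}(\{\gamma\})$, and the canonical join representation of $P$ is $\bigvee_{\gamma\in\DD(P)}J(\gamma)$. Moreover,
\[J(\gamma)\leq\kappa(J(\gamma'))\quad\Longleftrightarrow\quad\gamma\not\to\gamma'.\]
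\end{theorem}

Thus the canonical join complex of $\PD(w)$ is the complex of noncrossing sets. By the representation theorem of Reading, Speyer, and Thomas \cite{RST}, the last assertion determines the lattice. Every chute move lattice is therefore read off from one directed graph on lattice paths, and $w$ only selects the vertices. Theorem~\ref{thm:join} makes the inverse of $\DD$ explicit, and it computes the Lehmer tableau of $P\vee Q$ from those of $P$ and $Q$.

The Tamari lattices, which are chute move lattices, are trim. Our second theorem says how far this property extends.

\begin{theorem}\label{thm:trim}
The following are equivalent: $\PD(w)$ is extremal; $\PD(w)$ is trim; $\PD(w)$ is shellable; $w$ avoids the patterns $12543$ and $21543$.
\end{theorem}

The reduced pipe dreams for $1,\ldots,k,\,k+r+1,k+r,\ldots,k+1$ encode the $k$-triangulations of a convex $(r+2k+1)$-gon \cite{SS}, which were counted by Jonsson \cite{Jonsson}. For this permutation, the admissible segments are those with ends in $\{k+1,\ldots,k+r+1\}$ and all values less than $k$. Shifting the indices gives the following.

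\begin{corollary}\label{cor:multi}
The noncrossing sets of segments with ends in $\{1,\ldots,r+1\}$ and values in $\{0,\ldots,k-1\}$ are in bijection with the $k$-triangulations of an $(r+2k+1)$-gon. Their number is
\[\prod_{1\leq i\leq j\leq r}\frac{i+j+2k}{i+j}.\]
\end{corollary}

When $k=1$, we have $(i,j,0)\to(i',j',0)$ exactly when $i\leq i'<j\leq j'$. The noncrossing sets are then the arc diagrams of noncrossing partitions.

Our model has two predecessors. A segment with its height forgotten is one of Reading's arcs, which describe canonical join representations in the weak order \cite{Reading}. Lattice path segments, related when they overlap along a suitable subpath, play the same role for McConville's Grid-Tamari orders \cite{McConville,GM}. The feature particular to chute moves is that overlaps are also counted after a vertical shift in one direction. The Young diagram in Section~\ref{sec:finding} is close to the shapes used for the move operators of \cite{BMM}.

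We should be clear about scope. We take the lattice property and semidistributivity as input, and our results complete the description of this family of lattices. They do not settle a problem larger than Rubey's conjecture. In particular, they say nothing about products of Schubert polynomials, for which see \cite{HY}.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts about semidistributive lattices and Lehmer tableaux.
\item Section~\ref{sec:heights} introduces height functions and relates them to Lehmer tableaux.
\item Section~\ref{sec:lemmas} studies the segment of a chute move.
\item Section~\ref{sec:finding} proves the key proposition, which produces a chute move from a failed inequality.
\item Section~\ref{sec:complex} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:joins} gives the formula for joins.
\item Section~\ref{sec:trim} counts join-irreducible elements and proves Theorem~\ref{thm:trim}.
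\end{itemize}

\section{Preliminaries}\label{sec:prelim}

An element $J$ of a finite lattice is \emph{join-irreducible} if it covers exactly one element, which we denote by $J_*$. We use the following standard facts about a finite semidistributive lattice \cite{FJN,RST}. Let $x\lessdot y$ be a cover relation.
\begin{itemize}
\item The set $\{z:x\vee z=y\}$ has a least element $J$, called the \emph{label} of the cover. It is join-irreducible, and $J_*\leq x$.
\item The set $\{z:z\wedge y=x\}$ has a greatest element. It depends only on $J$ and is denoted by $\kappa(J)$.
\item The element $\kappa(J)$ has exactly one upper cover, and that cover relation has label $J$. The map $\kappa$ is a bijection onto the meet-irreducible elements.
\end{itemize}
The labels of the cover relations with top element $x$ form the \emph{canonical join representation} $D(x)$ of $x$. The sets $D(x)$ are the faces of the \emph{canonical join complex}. The next proposition is known; we include its short proof.

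\begin{proposition}[{\cite{Barnard,RST}}]\label{prop:cjc}
The map $D$ is a bijection from the lattice to the collection of sets $A$ of join-irreducible elements such that $J\leq\kappa(J')$ for all distinct $J,J'\in A$. Its inverse is $A\mapsto\bigvee A$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_m$ be the elements covered by $x$, with labels $J_1,\ldots,J_m$. For $s\neq t$ we have $x_s\vee x_t=x$, so $J_s\leq x_t\leq\kappa(J_t)$. The join of the labels lies below no $x_s$, so it equals $x$.

Conversely, let $A$ be as in the statement, and put $x=\bigvee A$. For $J\in A$, choose $x_J$ with $x\wedge\kappa(J)\leq x_J\lessdot x$. It lies above $J_*$ and above the other members of $A$, so it does not lie above $J$. The label of $x_J\lessdot x$ is therefore below $J$ but not below $J_*$, so it is $J$. By the first paragraph, any further element covered by $x$ would lie above all of $A$, which is impossible.
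\end{proof}

From now on, fix $w\in\SSS_n$. In $P\in\PD(w)$, pipes $i<j$ cross exactly when $(i,j)\in\Inv(w)$. At their crossing, $i$ is horizontal and $j$ is vertical. If the crossing is in row $r$, then the entry of the \emph{Lehmer tableau} \cite{AF} is
\[\Phi(P)(i,j)=r-1-|\{p<i:\text{pipe $p$ crosses pipe $j$ above row $r$}\}|\geq0.\]

\begin{theorem}[{\cite[Theorems 1.1, 1.2, and 6.14, Lemma 3.4, and Proposition 3.5]{ADMNT}}]\label{thm:input}
The poset $\PD(w)$ is a semidistributive lattice, and $P\leq Q$ if and only if $\Phi(P)\leq\Phi(Q)$ entrywise. Suppose a chute move relocates the crossing of pipes $i<j$, and let $V$ be the set of other pipes that pass vertically through its rectangle. Then all elements of $V$ exceed $j$. The move adds $1$ to the entries $(i,y)$ of the Lehmer tableau with $y\in\{j\}\cup V$, and it changes no other entry.
\end{theorem}

We write $\hat0$ and $\hat1$ for the least and greatest elements of $\PD(w)$.

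\section{Heights and Segments}\label{sec:heights}

A \emph{point} is a pair $z=(r,c)$ of nonnegative integers with $r+c\leq n$. We place it $r$ steps south and $c$ steps east of the northwest corner of the diagram. Write $z\unlhd z'$ if $z$ is weakly south and weakly west of $z'$.

Fix $P\in\PD(w)$, and extend each pipe by a ray to the west and a ray to the north. Let $N(z)$ be the set of pipes that pass northwest of $z$; the others pass southeast of $z$. Each unit edge between two points is crossed by one pipe, and a step east or south along that edge adds this pipe to $N$. For $z=(r,c)$ and $x\in[n]$, define the \emph{height}
\[H_x(z)=|N(z)\cap[x]|-r.\]
A step east increases $H_x$ by $1$ if the pipe it crosses is at most $x$. A step north increases $H_x$ by $1$ if the pipe it crosses is greater than $x$. All other east and north steps preserve $H_x$. Hence
\begin{equation}\label{eq:monotone}
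z\unlhd z'\quad\Longrightarrow\quad H_x(z)\leq H_x(z').
\end{equation}

Suppose pipe $i$ enters a box $B$ from the west and pipe $j>i$ enters it from the south. Let $z$ be the northwest corner of $B$. The \emph{segment of $B$} is $(i,j,d)$, where $d(x)=H_x(z)$. Its rises are the indices strictly between $i$ and $j$ that belong to $N(z)$. Its values are nonnegative because $(i-1,0)\unlhd z$ and $H_i(i-1,0)=0$.

If $B$ is a cross, we call $(i,j,d)$ the \emph{crossing segment} of $(i,j)$ in $P$, and we set $\sigma_P(i,j)=d(i)$. If $i<j$ and $(i,j)\notin\Inv(w)$, we set $\sigma_P(i,j)=\infty$.

\begin{lemma}\label{lem:sigma}
On $\Inv(w)$ we have $\sigma_P=K-\Phi(P)$. Consequently, $P\leq Q$ if and only if $\sigma_P\geq\sigma_Q$. Moreover, $\sigma_{\hat0}=K$ on $\Inv(w)$.
\end{lemma}

\begin{proof}
Let $z$ be the northwest corner of the crossing of $i<j$. A pipe $p<i$ belongs to $N(z)$ exactly when it has not yet crossed $j$. Either it never does, which accounts for $K(i,j)$ pipes, or it does so in a higher row. This gives the formula, and Theorem~\ref{thm:input} gives the description of the order.

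There is an element of $\PD(w)$ whose crosses are top-justified in every column \cite{BB}. In it, each pipe $j$ makes all of its vertical crossings in the column where it exits, in the topmost rows. Two pipes $p<i$ that cross $j$ there have not yet crossed each other, because $i$ exits further east than $j$. So $p$ crosses $j$ above $i$. The Lehmer tableau of this pipe dream is therefore zero, and the pipe dream is $\hat0$.
\end{proof}

The next lemma is the source of all our inequalities.

\begin{lemma}\label{lem:key}
Let $z$ be a point, and let $a<b$.
\begin{enumerate}
\item If $a\notin N(z)$ and $b\in N(z)$, then $\sigma_P(a,b)\leq H_a(z)$.
\item If $a\in N(z)$ and $b\notin N(z)$, then $\sigma_P(a,b)\geq H_a(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, one pipe avoids the northwest quadrant at $z$ and the other avoids the southeast quadrant. A crossing of $a$ and $b$ must then lie southwest or northeast of $z$. In case (1), the pipes have already crossed when they pass $z$, so the crossing exists and lies to the southwest. In case (2), they have not, so the crossing lies to the northeast or does not exist. The height $H_a$ equals $\sigma_P(a,b)$ at both the southwest and the northeast corner of the crossing box. Now apply \eqref{eq:monotone}.
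\end{proof}

\begin{definition}
Let $\gamma=(i,j,d)$ be a segment. We say that $P$ \emph{contains} $\gamma$ if $\sigma_P(a,b)\leq d(a)$ for all $(a,b)\in\Out(\gamma)$. We say that $P$ \emph{avoids} $\gamma$ if $\sigma_P(a,b)>d(a)$ for all $(a,b)\in\In(\gamma)$.
\end{definition}

Containment passes to larger elements of $\PD(w)$, and avoidance passes to smaller ones. If some $P$ contains $\gamma$, then $\Out(\gamma)\subseteq\Inv(w)$. Directly from the definitions,
\begin{equation}\label{eq:orth}
P\text{ contains }\gamma\text{ and avoids }\gamma'\quad\Longrightarrow\quad\gamma\not\to\gamma'.
\end{equation}
Since $\gamma\to\gamma$, no pipe dream both contains and avoids a segment.

\begin{lemma}\label{lem:box}
Let $\gamma=(i,j,d)$ be the segment of a box $B$ of $P$. If $B$ is a bump, then $P$ avoids $\gamma$. If $B$ is a cross, then $P$ contains $\gamma$, and $\sigma_P(a,b)\geq d(a)$ for all $(a,b)\in\In(\gamma)$.
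\end{lemma}

\begin{proof}
Let $z$ be the northwest corner of $B$, and let $i\leq a<j$. At the northeast corner of a bump, $N=N(z)\cup\{i\}$ and $H_a=d(a)+1$. At the northeast corner of a cross, $N=N(z)\cup\{j\}$ and $H_a=d(a)$. At the southwest corner, $N=N(z)\cup\{i\}$ and $H_a=d(a)$. Apply Lemma~\ref{lem:key} at these three points in turn.
\end{proof}

\begin{lemma}\label{lem:admissible}
A segment $\gamma$ is $w$-admissible if and only if $\Out(\gamma)\subseteq\Inv(w)$ and $\hat0$ avoids $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma=(i,j,d)$, and assume $\Out(\gamma)\subseteq\Inv(w)$. Every flat $h$ satisfies $j\prec h$. So the set $G=\{h:i<h<j,\ h\prec j\}$ consists of rises. Let $I$ be the set of the remaining rises.

If $(a,b)\in\In(\gamma)$ is an inversion, then $j\preceq b\prec a$, so $a\in\{i\}\cup I$. Conversely, $(a,j)$ is such a pair for every $a\in\{i\}\cup I$. For these pairs,
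\[K(a,b)\geq K(a,j)=K(i,j)+|G\cap(i,a)|\quad\text{and}\quad d(a)=d(i)+|G\cap(i,a)|+|I\cap(i,a]|.\]
Since $\sigma_{\hat0}=K$ on inversions, $\hat0$ avoids $\gamma$ exactly when $d(i)+|I|<K(i,j)$.
\end{proof}

\section{Preparatory Results}\label{sec:lemmas}

Let $\gamma=(i,j,d)$ and $\gamma'=(i',j',d')$. A witness $(a,b)$ for $\gamma\to\gamma'$ is \emph{tight} if $d-d'$ is constant on $[a,b-1]$.

\begin{lemma}\label{lem:tight}
If $\gamma\to\gamma'$, then there is a tight witness.
\end{lemma}

\begin{proof}
Take a witness $(a_0,b_0)$. Let $[a,b-1]$ be a maximal subinterval of $[a_0,b_0-1]$ on which $d-d'$ attains its minimum over $[a_0,b_0-1]$. This minimum is at most $0$. If $a\neq a_0$, then $d-d'$ decreases at $a$, so $a$ is a flat of $\gamma$ and a rise of $\gamma'$. If $b\neq b_0$, then $b$ is a rise of $\gamma$ and a flat of $\gamma'$. Hence $(a,b)$ is a witness.
\end{proof}

The \emph{segment of a cover relation} $P\lessdot P'$ is the segment of the southwest corner of the rectangle of the chute move. It is the same in $P$ and $P'$, because the two pipe dreams agree west of the rectangle.

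\begin{lemma}\label{lem:cover}
Let $P\lessdot P'$ have segment $\gamma=(i,j,d)$, and let $V$ be as in Theorem~\ref{thm:input}.
\begin{enumerate}
\item For $y\in\{j\}\cup V$, we have $\sigma_P(i,y)=d(i)+1$ and $\sigma_{P'}(i,y)=d(i)$. All other entries of $\sigma_P$ and $\sigma_{P'}$ agree.
\item $P$ avoids $\gamma$, and $\sigma_P(a,b)\leq d(a)$ for all $(a,b)\in\Out(\gamma)\setminus\{(i,j)\}$.
\item $P'$ contains $\gamma$, and $\sigma_{P'}(a,b)>d(a)$ for all $(a,b)\in\In(\gamma)\setminus\{(i,j)\}$.
\item For $y\in V$, we have $\sigma_P(j,y)=\sigma_{P'}(j,y)=d(j-1)+1$.
\item Let $y\in\{j\}\cup V$. If $h$ is a rise of $\gamma$, then $\sigma_P(h,y)>d(h)$. If $h$ is a flat of $\gamma$, then $\sigma_{P'}(h,y)\leq d(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the southwest corner of the rectangle, and let $z$ be the northwest corner of $B$. Walk east from $z$ along the top of the bottom row of the rectangle. In $P'$, the walk crosses pipe $j$ and then the pipes of $V$, while pipe $i$ runs along the row. In $P$, the walk crosses pipe $i$ and then the pipes of $V$, while pipe $j$ runs along the row.

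In $P'$, the walk preserves $H_x$ for all $x<j$. This gives $\sigma_{P'}(i,y)=d(i)$, and the rest of (1) follows from Theorem~\ref{thm:input}. Lemma~\ref{lem:key}(1), applied just after the walk crosses $y$, gives the second half of (5).

In $P$, the first step increases $H_x$ by $1$ for $i\leq x\leq j$, and the later steps preserve these heights. Since $H_j(z)=d(j-1)$, this gives (4). Lemma~\ref{lem:key}(2), applied after the first step, gives the first half of (5).

Finally, (2) and (3) follow from Lemma~\ref{lem:box} and (1), since $(i,j)$ is the only changed entry with both indices in $[i,j]$.
\end{proof}

\begin{lemma}\label{lem:perspective}
Suppose $Q\lessdot Q'$ and $P\lessdot P'$ satisfy $Q\leq P$, $Q'\leq P'$, and $Q'\not\leq P$. Then the two cover relations have the same segment.
\end{lemma}

\begin{proof}
Since $Q'\not\leq P$, there is an inversion $(i,y)$ with
\[\sigma_Q(i,y)\geq\sigma_P(i,y)>\sigma_{Q'}(i,y)\geq\sigma_{P'}(i,y).\]
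Both moves change this entry. By Lemma~\ref{lem:cover}(1), the segments of $Q\lessdot Q'$ and $P\lessdot P'$ have the forms $\eta=(i,k,e)$ and $\gamma=(i,l,d)$, where $k,l\leq y$ and $e(i)=d(i)$.

We first show that $\eta\to\gamma$. If some $h$ is a rise of $\eta$ and a flat of $\gamma$, then $(i,h)$ is a witness. If $k=l$, then $(i,k)$ is a witness. So we may assume that $k\neq l$ and that $e\leq d$ wherever both are defined.

\medskip\noindent{\bf Case 1.} Suppose $k<l$. If $k$ were a rise of $\gamma$, then parts (4) and (5) of Lemma~\ref{lem:cover} would give
\[e(k-1)+1=\sigma_Q(k,y)\geq\sigma_P(k,y)>d(k-1)+1,\]
contrary to $e\leq d$. So $k$ is a flat of $\gamma$, and $(i,k)$ is a witness.

\medskip\noindent{\bf Case 2.} Suppose $l<k$. If $l$ were a flat of $\eta$, then the same parts would give
\[d(l-1)+1=\sigma_{P'}(l,y)\leq\sigma_{Q'}(l,y)\leq e(l-1),\]
again contrary to $e\leq d$. So $l$ is a rise of $\eta$, and $(i,l)$ is a witness.

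\medskip
Now let $(a,b)$ be a tight witness for $\eta\to\gamma$. If $(a,b)\neq(i,k)$, then Lemma~\ref{lem:cover}(2) gives $\sigma_P(a,b)\leq\sigma_Q(a,b)\leq e(a)\leq d(a)$, although $P$ avoids $\gamma$. If $(a,b)\neq(i,l)$, then Lemma~\ref{lem:cover}(3) gives $\sigma_{Q'}(a,b)\geq\sigma_{P'}(a,b)>d(a)\geq e(a)$, although $Q'$ contains $\eta$. Hence $(a,b)=(i,k)=(i,l)$. Tightness and $e(i)=d(i)$ now give $\eta=\gamma$.
\end{proof}

\begin{lemma}\label{lem:lose}
Let $P\lessdot P'$ have segment $\theta$. If $P$ avoids a segment $\gamma$ and $P'$ does not, then $\theta\to\gamma$.
\end{lemma}

\begin{proof}
Write $\theta=(i,j,d)$, and let $e$ be the function of $\gamma$. By Lemma~\ref{lem:cover}(1), there is a pair $(i,y)\in\In(\gamma)$ with $y\in\{j\}\cup V$ and $e(i)=d(i)$. If $y=j$, or if $j$ is a flat of $\gamma$, then $(i,j)$ is a witness. Otherwise $j$ is a rise of $\gamma$ and $(j,y)\in\In(\gamma)$. Then Lemma~\ref{lem:cover}(4) gives
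\[d(j-1)+1=\sigma_P(j,y)>e(j)=e(j-1)+1.\]
So some $h$ strictly between $i$ and $j$ is a rise of $\theta$ and a flat of $\gamma$, and $(i,h)$ is a witness.
\end{proof}

\section{Finding Chute Moves}\label{sec:finding}

This section proves the following proposition. It says that containment can be tested against the chute moves available in a pipe dream.

\begin{proposition}\label{prop:find}
Let $\gamma$ be a segment with $\Out(\gamma)\subseteq\Inv(w)$. If $P\in\PD(w)$ does not contain $\gamma$, then there is a cover relation $P\lessdot P'$ whose segment $\theta$ satisfies $\gamma\to\theta$.
\end{proposition}

Let $d$ be the function of $\gamma$. Among the pairs $(a,b)\in\Out(\gamma)$ with $\sigma_P(a,b)>d(a)$, fix one with $b-a$ minimal, and put $t=\sigma_P(a,b)\geq1$. Let $B$ be the box where $a$ and $b$ cross, and let $z_B$ be its southwest corner. Define
\[\YY=\{z\unlhd z_B:\ a\in N(z),\ b\notin N(z),\ H_a(z)=t\}.\]
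Then $z_B\in\YY$. No point of $\YY$ lies on the west side, where $H_a\leq0$. No point $(r,c)$ of $\YY$ has $r+c=n$, since $N=[n]$ at such points. So every point of $\YY$ has a west neighbor and a south neighbor.

\begin{lemma}\label{lem:edges}
Let $z\in\YY$.
\begin{enumerate}
\item Let $p$ be the pipe between $z$ and its west neighbor. If that neighbor is in $\YY$, then $p>b$. Otherwise $p\leq a$.
\item Let $p$ be the pipe between $z$ and its south neighbor. If that neighbor is in $\YY$, then $p<a$. Otherwise $p\geq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that an index $h$ with $a<h<b$ belongs to $N(z)$ exactly when it is a rise of $\gamma$. Let $h$ be the smallest exception. Then $H_x(z)>d(x)$ for $a\leq x<h$. If $h$ is a rise outside $N(z)$, then $(a,h)\in\Out(\gamma)$, and Lemma~\ref{lem:key}(2) gives $\sigma_P(a,h)>d(a)$. If $h$ is a flat in $N(z)$, then $(h,b)\in\Out(\gamma)$ and $\sigma_P(h,b)>d(h)$. Both contradict the minimality of $b-a$. This proves the claim, and it follows that $H_x(z)>d(x)$ for all $a\leq x<b$.

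In (1), we have $p\in N(z)$, so $p\neq b$. The neighbor is in $\YY$ exactly when $p>a$. In that case the claim holds at both points, which rules out $a<p<b$.

In (2), we have $p\notin N(z)$, so $p\neq a$. The neighbor is in $\YY$ exactly when $p<a$. If $a<p<b$, then $p$ is a flat of $\gamma$ by the claim. Lemma~\ref{lem:key}(2), applied at the neighbor, gives $\sigma_P(p,b)\geq H_p(z)>d(p)$. This again contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:diagram}
If $z\in\YY$, then every vertex of the grid that lies weakly northeast of $z$ and weakly southwest of $z_B$ belongs to $\YY$. Every box whose southwest corner is in $\YY$ is a cross, with horizontal pipe at most $a$ and vertical pipe at least $b$.
\end{lemma}

\begin{proof}
Let $z'$ be a point with $z\unlhd z'\unlhd z_B$, and take a path of north and east steps from $z$ through $z'$ to $z_B$. By \eqref{eq:monotone}, the height $H_a$ is constant on this path. So no step adds $a$ to $N$, and no step removes $b$. Since $a\in N(z_B)$ and $b\notin N(z_B)$, we get $z'\in\YY$. In particular, the rectangle spanned by $z$ and $z_B$ has no vertex $(r,c)$ with $r+c=n$, so all of its vertices are points. This proves the first assertion.

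We prove the second by induction on the distance from $B$, for which it is clear. Let $C\neq B$ be a box with southwest corner in $\YY$. Then its southeast or its northwest corner is in $\YY$.

In the first case, the pipe entering $C$ from the south exceeds $b$ by Lemma~\ref{lem:edges}, and the pipe leaving to the east is at most $a$ by induction. In the second case, the pipe entering from the west is less than $a$, and the pipe leaving to the north is at least $b$. In either case $C$ is a cross of the stated kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Choose $z\in\YY$ minimal with respect to $\unlhd$, and let $C$ be the box with northeast corner $z$. By Lemma~\ref{lem:edges}, a pipe $p\leq a$ leaves $C$ to the north and a pipe $q\geq b$ leaves it to the east. The vertical pipe of a cross is the larger one, so $C$ is a bump.

Let $R$ be the rectangle of boxes with southwest corner $C$ and northeast corner $B$. By Lemma~\ref{lem:diagram}, every box of $R$ outside its first column and its bottom row is a cross.

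The boxes of $R$ above $C$ cannot all be crosses. If they were, then pipe $p$ would cross pipe $a$ vertically in the top row, although $p\leq a$. The boxes of $R$ to the right of $C$ cannot all be crosses either. If they were, then pipe $q$ would cross pipe $b$ horizontally in the last column, although $q\geq b$.

Take the nearest box above $C$ that is not a cross and the nearest such box to the right of $C$. They span a subrectangle of $R$ in which a chute move can be applied. The segment $\theta$ of this move is the segment of $C$, which has ends $(p,q)$. Since $a\in N(z)$, either $a=p$ or $a$ is a rise of $\theta$. Since $b\notin N(z)$, either $b=q$ or $b$ is a flat of $\theta$. So $(a,b)\in\In(\theta)$. The value of $\theta$ at $a$ is $H_a(z)-1=t-1\geq d(a)$. Hence $\gamma\to\theta$.
\end{proof}

\begin{corollary}\label{cor:top}
The element $\hat1$ contains every segment $\gamma$ with $\Out(\gamma)\subseteq\Inv(w)$. Moreover, $\sigma_{\hat1}=0$ on $\Inv(w)$.
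\end{corollary}

\begin{proof}
The first assertion holds because $\hat1$ has no upper cover. If $\sigma_{\hat1}(i,j)>0$ for an inversion $(i,j)$, then subtracting $1$ from the values of its crossing segment would give a counterexample to the first assertion.
\end{proof}

\section{The Canonical Join Complex}\label{sec:complex}

For a join-irreducible element $J$ of $\PD(w)$, let $\gamma_J$ be the segment of $J_*\lessdot J$. By Lemma~\ref{lem:perspective}, every cover relation with label $J$ has segment $\gamma_J$. This applies to the unique cover relation above $\kappa(J)$, so $\kappa(J)$ avoids $\gamma_J$. Combining \eqref{eq:orth} with Proposition~\ref{prop:find}, we find that every segment $\gamma$ with $\Out(\gamma)\subseteq\Inv(w)$ satisfies
\begin{equation}\label{eq:kappa}
\kappa(J)\text{ contains }\gamma\quad\Longleftrightarrow\quad\gamma\not\to\gamma_J.
\end{equation}

\begin{lemma}\label{lem:meet}
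If $P$ and $Q$ contain a segment $\gamma$, then so does $P\wedge Q$. If $J$ is join-irreducible, then $P$ contains $\gamma_J$ if and only if $J\leq P$.
\end{lemma}

\begin{proof}
Suppose $R=P\wedge Q$ does not contain $\gamma$. Proposition~\ref{prop:find} gives a cover relation $R\lessdot R'$ whose label $J'$ satisfies $\gamma\to\gamma_{J'}$. We may assume $R'\not\leq P$. Then $P\wedge R'=R$, so $P\leq\kappa(J')$, and $P$ avoids $\gamma_{J'}$. This contradicts \eqref{eq:orth}.

If $J\leq P$, then $P$ contains $\gamma_J$ because $J$ does. Conversely, if $P$ contains $\gamma_J$, then so does $P\wedge J$. Since $J_*$ avoids $\gamma_J$, we have $P\wedge J\not\leq J_*$. Hence $P\wedge J=J$.
\end{proof}

\begin{lemma}\label{lem:exists}
A segment is the segment of a cover relation in $\PD(w)$ if and only if it is $w$-admissible.
\end{lemma}

\begin{proof}
The segment of $P\lessdot P'$ is contained in $P'$ and avoided by $P$, hence by $\hat0$. It is admissible by Lemma~\ref{lem:admissible}.

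Conversely, let $\gamma$ be admissible, with function $d$. Since $\hat0$ avoids $\gamma$, we can choose a maximal $P$ that avoids $\gamma$. This $P$ does not contain $\gamma$. By Proposition~\ref{prop:find}, there is a cover relation $P\lessdot P'$ whose segment $\theta=(a,b,e)$ satisfies $\gamma\to\theta$. By the maximality of $P$ and Lemma~\ref{lem:lose}, we also have $\theta\to\gamma$.

Because $P$ avoids $\gamma$, Lemma~\ref{lem:cover}(2) shows that $(a,b)$ is the only possible witness for $\theta\to\gamma$. By Lemma~\ref{lem:tight}, it is tight. We have $e(a)\leq d(a)<\sigma_P(a,b)=e(a)+1$, so $e$ is the restriction of $d$ to $[a,b-1]$. Since $(a,b)\in\In(\gamma)$, it follows that $\In(\theta)\subseteq\In(\gamma)$.

A witness for $\gamma\to\theta$ therefore lies in $\Out(\gamma)\cap\In(\gamma)$. This set consists only of the pair of ends of $\gamma$. So $\theta$ has the same ends as $\gamma$, and $\theta=\gamma$.
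\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $J\mapsto\gamma_J$ is injective by Lemma~\ref{lem:meet}. By Lemma~\ref{lem:exists}, its image is the set of admissible segments. Write $\gamma\mapsto J(\gamma)$ for its inverse. By Lemma~\ref{lem:meet} and \eqref{eq:kappa}, we have $J(\gamma)\leq\kappa(J(\gamma'))$ exactly when $\gamma\not\to\gamma'$. Finally, $\DD(P)=\{\gamma_J:J\in D(P)\}$. The remaining assertions now follow from Proposition~\ref{prop:cjc}.
\end{proof}

\begin{example}
Let $w=12543$. There are seven admissible segments. For $s\in\{0,1\}$, let $A_s$, $C_s$, and $F_s$ be the segments with constant value $s$ and with ends $(3,4)$, $(4,5)$, and $(3,5)$, respectively. The seventh segment has ends $(3,5)$ and values $0,1$. The noncrossing pairs are $\{A_1,F_0\}$, $\{F_1,C_0\}$, and the four pairs $\{A_s,C_t\}$. There are no noncrossing triples. This accounts for the $1+7+6=14$ elements of $\PD(w)$.
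\end{example}

\section{Joins}\label{sec:joins}

In the weak order, a join is computed by taking the transitive closure of a union of inversion sets. We now define the corresponding closure for $\PD(w)$.

Given $\mu\colon\Inv(w)\to\mathbb Z_{\geq0}$, define $\overline\mu(i,j)$ by induction on $j-i$. If $(i,j)\notin\Inv(w)$, put $\overline\mu(i,j)=\infty$. Otherwise, for each integer $s\geq0$, form the \emph{greedy segment} $(i,j,g)$ with $g(i)=s$, in which $h$ is a flat exactly when $\overline\mu(h,j)\leq g(h-1)$. Call $s$ \emph{allowed} if $\overline\mu(i,h)\geq s$ for every flat $h$. Let $\overline\mu(i,j)$ be the largest allowed $s\leq\mu(i,j)$. This is well defined because $0$ is allowed.

For a set $\GG$ of segments, define $\mu_\GG$ on $\Inv(w)$ by
\[\mu_\GG(a,b)=\min\bigl(\{K(a,b)\}\cup\{d(a):\gamma=(i,j,d)\in\GG,\ (a,b)\in\Out(\gamma)\}\bigr).\]
Recall that $\sigma_P$ determines $P$, since $K-\sigma_P$ is its Lehmer tableau.

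\begin{theorem}\label{thm:join}
For $P,Q\in\PD(w)$, we have $\sigma_{P\vee Q}=\overline{\min(\sigma_P,\sigma_Q)}$. For a noncrossing set $\GG$ of admissible segments, the pipe dream $R=\DD^{-1}(\GG)$ satisfies $\sigma_R=\overline{\mu_\GG}$.
\end{theorem}

\begin{proof}
Let $\GG$ be any set of segments $\gamma$ with $\Out(\gamma)\subseteq\Inv(w)$, and put $\mu=\mu_\GG$. By Corollary~\ref{cor:top} and Lemma~\ref{lem:meet}, there is a least pipe dream $R$ containing every member of $\GG$. We will show that $\sigma:=\sigma_R$ equals $\overline\mu$. This gives the second assertion, because then $R=\bigvee_{\gamma\in\GG}J(\gamma)$. For the first, take $\GG$ to consist of the crossing segments of $P$ and $Q$. By Lemma~\ref{lem:box}, we then have $\mu=\min(\sigma_P,\sigma_Q)$ and $R=P\vee Q$.

Fix an inversion $(i,j)$, and assume that $\sigma$ and $\overline\mu$ agree on all shorter pairs. Lemma~\ref{lem:box} shows that for each inversion $(a,j)$ with $a\geq i$, the crossing segment of $(a,j)$ in $R$ is the greedy segment starting at $\sigma(a,j)$. It also shows that $\sigma(i,j)$ is allowed. Since $\sigma\leq\mu$ on $\Inv(w)$, we get $\sigma(i,j)\leq t:=\overline\mu(i,j)$.

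Suppose $\sigma(i,j)<t$. Let $(i,j,g)$ be the greedy segment starting at $t$, and put $\gamma=(i,j,g-1)$. Two greedy segments with right end $j$ take the same step whenever their values agree. So a weak inequality between their values at one index persists at all later indices.

\medskip\noindent{\bf Step 1.} We show that $\sigma(a,b)\geq g(a)$ for all $(a,b)\in\In(\gamma)\setminus\{(i,j)\}$. If $a=i$, this holds because $t$ is allowed. If $b=j$, it holds because $a$ is a rise. Now suppose $a$ is a rise and $b$ is a flat. If $(a,j)$ is not an inversion, then $a\prec j\prec b$, and $\sigma(a,b)=\infty$. Otherwise, let $(a,j,f)$ be the crossing segment of $(a,j)$. Then $f(a)\geq g(a)$, so $f(b-1)\geq g(b-1)\geq\sigma(b,j)$. Thus $b$ is a flat of $(a,j,f)$, and Lemma~\ref{lem:box} gives $\sigma(a,b)\geq f(a)\geq g(a)$.

\medskip\noindent{\bf Step 2.} We show that each $(a,b)\in\Out(\gamma)$ is an inversion. Since $a$ is $i$ or a flat, we have $\sigma(a,j)\leq g(a)$. So $(a,j)$ is an inversion, and its crossing segment $(a,j,f)$ satisfies $f(a)\leq g(a)$. If $b\neq j$, then $f(b-1)\leq g(b-1)<\sigma(b,j)$. Thus $b$ is a rise of $(a,j,f)$, and $(a,b)$ is an inversion by Lemma~\ref{lem:box}.

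\medskip
By Step 1 and the inequality $\mu(i,j)\geq t$, every inversion $(a,b)\in\In(\gamma)$ satisfies
\[K(a,b)\geq\mu(a,b)>g(a)-1.\]
So $\hat0$ avoids $\gamma$, and no $\eta\in\GG$ satisfies $\eta\to\gamma$. By Step 2 and Lemma~\ref{lem:admissible}, the segment $\gamma$ is admissible. By \eqref{eq:kappa}, the pipe dream $\kappa(J(\gamma))$ contains every member of $\GG$. Hence $R\leq\kappa(J(\gamma))$, so $R$ avoids $\gamma$. This gives $\sigma(i,j)>t-1$, a contradiction.
\end{proof}

\section{Trimness}\label{sec:trim}

For an inversion $(i,j)$, let $F(i,j)=\{h:i<h<j,\ j\prec h\prec i\}$. Order this set by placing $h$ below $h'$ when $h<h'$ and $h\prec h'$.

\begin{proposition}\label{prop:count}
The number of join-irreducible elements of $\PD(w)$ is
\[\sum_{(i,j)\in\Inv(w)}\ \sum_I\max\{K(i,j)-|I|,\,0\},\]
where $I$ ranges over the order ideals of $F(i,j)$.
\end{proposition}

\begin{proof}
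Let $\gamma=(i,j,d)$, where $(i,j)$ is an inversion. The condition $\Out(\gamma)\subseteq\Inv(w)$ forces each interior index $h$ with $h\prec j$ to be a rise and each one with $i\prec h$ to be a flat. What remains of the condition is that $b\prec a$ whenever $a<b$ lie in $F(i,j)$, the index $a$ is a flat, and $b$ is a rise. This says that the rises in $F(i,j)$ form an order ideal $I$. The segment is then admissible exactly when $0\leq d(i)<K(i,j)-|I|$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For the lattice of Corollary~\ref{cor:multi}, this number is $\sum_{u=0}^{k-1}(k-u)\binom{r+1}{u+2}$.

A finite lattice is \emph{extremal} if its longest chain has length equal to both the number of join-irreducible elements and the number of meet-irreducible elements. It is \emph{trim} if it is extremal and has a maximal chain of left modular elements. It is \emph{shellable} if its order complex is shellable.

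\begin{proof}[Proof of Theorem~\ref{thm:trim}]
An extremal semidistributive lattice is trim \cite{TW}, and a lattice with a left modular maximal chain is shellable \cite{Liu}. Chen and Segovia \cite{CS} proved that a shellable semidistributive lattice is extremal. So the first three conditions are equivalent for $\PD(w)$.

We next compute the length of a longest chain; an exact formula for this length also appears in \cite{BMM}. Each chute move lowers the sum of the finite entries of $\sigma$. By Lemma~\ref{lem:sigma} and Corollary~\ref{cor:top}, this sum is $\ell=\sum_{(i,j)\in\Inv(w)}K(i,j)$ at $\hat0$ and is $0$ at $\hat1$. Bergeron and Billey \cite[Theorem 3.7]{BB} showed that every element of $\PD(w)$ is joined to $\hat1$ by a sequence of chute moves whose rectangles have two columns. Such a move has $V=\emptyset$, so it lowers the sum by exactly $1$. The longest chain therefore has length $\ell$.

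Since $\kappa$ is a bijection, $\PD(w)$ is extremal exactly when it has $\ell$ join-irreducible elements. In Proposition~\ref{prop:count}, the terms with $I=\emptyset$ already add up to $\ell$. The other terms all vanish if and only if no inversion has both $F(i,j)\neq\emptyset$ and $K(i,j)\geq2$. Such an inversion amounts to a subsequence $p,p',j,h,i$ of $w$ with $p,p'<i<h<j$. This is an occurrence of $12543$ or $21543$.
\end{proof}

\end{document}
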